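# Finsler metrics with prescribed oriented geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabachnikov described the Finsler metrics in the plane whose geodesics are the counterclockwise circles of a fixed radius. We replace these circles by an arbitrary smooth system of oriented curves, one through each point in each direction. We prove that every such system is locally the geodesic system of a Finsler metric, whose norm at one point can be prescribed. This answers a question of Álvarez Paiva and Berck. On simple domains we construct all solutions, prove that metrizability is stable, and characterize it. In contrast to the reversible case, global metrizability can fail there. Finally, we solve Tabachnikov's problem for every nonzero constant magnetic field in dimension at least three, where only the standard solutions exist.

## 1. Introduction

All objects are $C^\infty$. Convergence in $C^\infty$ means locally uniform convergence of all derivatives. Put $\mathbb T=\mathbb R/2\pi\mathbb Z$, $e_\theta=(\cos\theta,\sin\theta)$ and $e_\theta^\perp=(-\sin\theta,\cos\theta)$. Let $SM$ be the bundle of oriented tangent directions of $M$.

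A *path geometry* on a surface is a system of oriented curves, called paths, given in each chart by
$$\dot x=e_\alpha,\qquad \dot\alpha=k(x,\alpha),$$
where $k$ is an arbitrary smooth function. It is *reversible* if $k(x,\alpha+\pi)=-k(x,\alpha)$. A magnetic field in the Euclidean plane corresponds to $k=k(x)$, and circles of radius $R$ to $k=1/R$.

A *Lagrangian* is a smooth function $L(x,v)$ on **all** of $TM\setminus0$ that is positively homogeneous of degree one in $v$. It is *strongly convex* if $L_{vv}$ is positive definite transversally to $v$. It is a *Finsler metric* if it is also positive. It is *compatible* with a path geometry if every path is an extremal. The oriented geodesics of a compatible Finsler metric are exactly the paths.

### Previous results

Write $L(x,re_\alpha)=r\ell(x,\alpha)$ and $f=\ell+\ell_{\alpha\alpha}$. Compatibility means that $kf+e_\alpha\cdot\nabla\ell_\alpha-e_\alpha^\perp\cdot\nabla\ell$ vanishes. If this expression is independent of $\alpha$, it can be cancelled by adding a 1-form to $L$. Differentiating it in $\alpha$, we see that compatible Lagrangians on a plane domain, modulo closed 1-forms, correspond to solutions of
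$$e_\alpha\cdot\nabla f+(kf)_\alpha=0,\qquad \int_{\mathbb T}f(x,\alpha)e_\alpha\,d\alpha=0. \tag{1}$$
Strong convexity means $f>0$. The first equation says that $f$ is a density on the space of paths. The difficulty is to satisfy the second equation at every point.

* Tabachnikov [Ta, Theorem 6] obtained this description for $k=1/R$. The second equation is then the Pompeiu condition that all discs of radius $R$ have equal mass. He produced nonconstant solutions from the zeros of the Bessel function $J_1$.
* The classical local solution of the two-dimensional inverse problem, which goes back to Darboux [Da], is also local in the direction. It avoids the second equation and does not give a Finsler metric in the above sense.
* Álvarez Paiva and Berck [AB], following Busemann [Bu], proved that every *reversible* path geometry is locally metrizable. They also proved global metrizability when the lifted paths are the fibres of a fibration, and found all reversible solutions.
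* Further irreversible cases, within the class of Randers metrics, were treated by Crampin and Mestdag [CM] and by Lang [La].

The paper [AB] ends with two questions. Question 1 asks for a construction of all non-reversible metrics with given reversible geodesics. Question 2 is: *"Is every non-reversible two-dimensional path geometry locally the family of geodesics of a non-reversible Finsler metric?"* Tabachnikov's circles are cited there as the simplest case. To my knowledge the general question has remained open.

### New results

**Theorem A (local existence).** *Given a path geometry on a surface $M$, a point $x_0$, and a smooth strongly convex, possibly asymmetric, norm $F_0$ on $T_{x_0}M$, there is a compatible Finsler metric $F$ on a neighbourhood of $x_0$ with $F(x_0,\cdot)=F_0$.*

This answers Question 2. It also shows that Tabachnikov's "exotic" metrics exist locally, in infinite-dimensional families, for every magnetic field on every Riemannian surface.

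To describe all solutions, let $U\subset\mathbb R^2$ be open, connected and simply connected. On $U\times\mathbb T$, a prime denotes $\partial_\theta$ and $d$ denotes the differential in $x$ only. A *defining function* is a function $\phi:U\times\mathbb T\to\mathbb R$ such that

* **(W1)** $d\phi\wedge d\phi'>0$, and $\theta\mapsto d\phi(x,\theta)$ winds once around the origin;
* **(W2)** every level set $\gamma_{p,\theta}=\{x:\phi(x,\theta)=p\}$ is connected or empty.

Orient the level curves so that $\phi'$ decreases along them. Equivalently, $\phi$ increases to their left. By (W1), each $v\ne0$ at $x$ determines a unique angle $\Theta(x,v)$ with
$$d\phi(x,\Theta)v=0,\qquad d\phi'(x,\Theta)v<0, \tag{2}$$
and $(x,\Theta)$ identifies $SU$ with $U\times\mathbb T$. So the level curves form a path geometry. We call such a geometry *simple*. The model is $\phi_0=x\cdot e_\theta^\perp$, which defines the straight lines. Every path geometry is simple on small discs (Section 4).

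For $K\subset U$, let $\Gamma_K=\{(\phi(x,\theta),\theta):x\in K,\ \theta\in\mathbb T\}$ be the set of paths meeting $K$. The set $\Gamma=\Gamma_U$ is open in $\mathbb R\times\mathbb T$. For a function $G(p,\theta)$ put
$$(AG)(x)=\int_{\mathbb T}G(\phi(x,\theta),\theta)\,d\theta,$$
$$u(x,\theta)=\frac1{2\pi}\int_0^{2\pi}t\,G(\phi(x,\theta+t),\theta+t)\,dt,\qquad L_G(x,v)=du(x,\Theta(x,v))\,v. \tag{3}$$

**Theorem B (all solutions).** *Let $\phi$ be a defining function on $U$.*

*(a) The compatible Lagrangians on $U$ are exactly the sums $L_G+df$, where $f\in C^\infty(U)$, $G\in C^\infty(\Gamma)$ and $AG=0$. Such a sum is strongly convex if and only if $G_p>0$. In that case $L_G=\max_\theta du(x,\theta)v$ is a Finsler metric.*

*(b) For every smoothly bounded closed disc $D\subset U$, the map $A:C^\infty(\Gamma)\to C^\infty(D)$ has a continuous linear right inverse $Q_D$. Hence the solutions of $AG=0$ on $D$ are exactly the functions $G=H-Q_DAH$, with $H\in C^\infty(\Gamma)$ arbitrary.*

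The equation $AG=0$ generalizes the Pompeiu condition, and (b) takes the place of the Bessel functions. In particular, Theorem B gives a local answer to Question 1.

Call a compactly supported distribution $\rho$ on $U$ *one-sided* if $\langle\rho,AG\rangle\ge0$ for all $G\in C^\infty(\mathbb R\times\mathbb T)$ with $G_p\ge0$. For a signed measure, this says that the total mass is zero and that the mass to the left of almost every path is nonnegative.

**Theorem C (stability and a criterion).** *Let $k$ be a simple path geometry on $U$.*

*(a) Suppose $F$ is a compatible Finsler metric on $U$, $V\Subset U$ is open, and $k_j\to k$ in $C^\infty$. Then for large $j$ there are Finsler metrics $F_j$ on $V$, compatible with $k_j$, such that $F_j\to F$ in $C^\infty$.*

*(b) Every open $V\Subset U$ carries a compatible Finsler metric if and only if there is no nonzero one-sided distribution.*

The global existence theorems of [Bu, AB] fail without reversibility.

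**Theorem D (global obstructions).**

*(a) There is a simple path geometry on $\mathbb R^2$ with no compatible Finsler metric on any sufficiently large disc. In it, exactly one path runs from any point to any other, and each path coincides with a straight line outside a fixed compact set.*

*(b) There are path geometries on $S^2$, arbitrarily $C^\infty$-close to the great circles and with all paths simple and closed, that have no compatible Finsler metric.*

The last theorem settles the magnetic Hilbert problem for constant fields in all remaining dimensions. It is local and assumes no convexity.

**Theorem E (rigidity in higher dimensions).** *Let $n\ge3$, let $B\neq0$ be a skew-symmetric $n\times n$ matrix, and let $\Omega\subset\mathbb R^n$ be open and connected. All unit-speed solutions of $\ddot x=B\dot x$ in $\Omega$ are extremals of a Lagrangian $L$ if and only if*
$$L=c\left(|v|-\tfrac12\langle Bx,v\rangle\right)+\nu_x(v),$$
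*where $c$ is a constant and $\nu$ is a closed 1-form.*

### Sources of the methods

Formula (3) is Jacobi's method of complete integrals; compare the enveloping functions of [BI]. Section 3 adapts three ideas from tomography: Mukhometov's energy identity [Mu] (see also [AD]), the ellipticity of filtered backprojection [Be], and the surjectivity argument of Pestov and Uhlmann [PU]. The use of the Hahn–Banach theorem is in the spirit of [Su]. Section 6 starts from the Helmholtz conditions (see [CMS]), which we derive directly.

We use the following standard facts on pseudodifferential operators of order zero on a closed manifold [Sh]. Their operator norms on each Sobolev space $H^s$ are bounded by finitely many seminorms of their amplitudes. If such an operator is elliptic, self-adjoint and injective on $C^\infty$, then it is invertible on every $H^s$ and on $C^\infty$.

## 2. The representation formula

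In the next lemma only (W1) is assumed. The paths are then the components of the level curves.

**Lemma 1.** *Let $\phi$ satisfy (W1) on $V\times\mathbb T$, where $V\subset\mathbb R^2$ is open.*

*(i) The formulas $\lambda_{\Theta(x,v)}=L_v(x,v)$ and $L=\lambda_\Theta(v)$ give a bijection between Lagrangians $L$ and smooth families $(\lambda_\theta)_{\theta\in\mathbb T}$ of 1-forms on $V$ satisfying $\lambda'=g\,d\phi$ for some function $g(x,\theta)$. Moreover,*
$$L_{vv}=\frac{g}{|d\phi'(v)|}\,d\phi\otimes d\phi\qquad\text{at }\theta=\Theta(x,v). \tag{4}$$

*(ii) $L$ is compatible if and only if every $\lambda_\theta$ is closed. In that case $g$ is constant along paths.*

*(iii) If $AG=0$ on $V$, then $L_G$ is compatible on $V$, with $g=G_p(\phi,\theta)$. If also $G_p>0$ on $\Gamma_V$, then $L_G=\max_\theta du(x,\theta)v$ is a Finsler metric.*

*Proof.* (i) Euler's identities $L_vv=L$ and $L_{vv}v=0$ give $L=\lambda_\Theta(v)$ and $\lambda'_\Theta(v)=0$. Thus $\lambda'$ is a multiple of $d\phi$. Conversely, if $\lambda'=g\,d\phi$ and $L=\lambda_\Theta(v)$, then $L_v=\lambda_\Theta+\lambda'_\Theta(v)\Theta_v=\lambda_\Theta$. Differentiating (2) gives $\Theta_v=d\phi/|d\phi'(v)|$, and (4) follows.

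(ii) Write $\lambda_\theta=\sum\lambda_i\,dx^i$. Along a path, $\Theta$ is constant. Since $\lambda'_\Theta(v)=0$,
$$\frac{d}{dt}L_{v^i}-L_{x^i}=\sum_j(\partial_j\lambda_i-\partial_i\lambda_j)v^j .$$
In dimension two this vanishes exactly when $d\lambda_\Theta=0$. If all $\lambda_\theta$ are closed, then $dg\wedge d\phi=d\lambda'=0$.

(iii) Since $AG=0$, the function $\theta\mapsto G(\phi(x,\theta),\theta)$ has a periodic primitive of mean zero. Integration by parts shows that this primitive is the function $u$ in (3). The closed forms $\lambda_\theta=du(\cdot,\theta)$ satisfy $\lambda'=G_p\,d\phi$, so $L_G$ is compatible.

Suppose $G_p>0$. Then $L_G$ is strongly convex by (4). The function $\theta\mapsto du(x,\theta)v$ has derivative $G_p\,d\phi(v)$. By (W1) and (2), it has exactly two critical points, and its maximum is at $\Theta(x,v)$. Its mean is zero, so this maximum is positive. ∎

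**Proof of Theorem B(a).** Let $L$ be compatible. Since $U$ is simply connected, $\lambda_\theta=du(\cdot,\theta)+df$ for smooth functions $u(x,\theta)$ and $f(x)$ with $\int u\,d\theta=0$. Now $du'=g\,d\phi$, so $u'$ is constant on each $\gamma_{p,\theta}$ by (W2). The map $(x,\theta)\mapsto(\phi,\theta)$ is a submersion, so $u'=G(\phi,\theta)$ with $G\in C^\infty(\Gamma)$. Then $AG=\int u'\,d\theta=0$ and $L=L_G+df$. The other assertions follow from Lemma 1. ∎

## 3. A right inverse for $A$

Let $\phi$ be a defining function on $U$. Consider the map
$$(x,\theta)\mapsto(p,q,\theta)=(\phi,\phi',\theta). \tag{5}$$
It is a local diffeomorphism by (W1). It is injective because $\phi'$ is strictly monotone on each connected curve $\gamma_{p,\theta}$. Its image $\mathcal W$ is open and meets each line $\{p\}\times\mathbb R\times\{\theta\}$ in an interval, possibly empty. This interval represents $\gamma_{p,\theta}$.

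For compact $K\subset U$, let $\widehat K$ be the union of $K$ and all path segments with both ends in $K$. **This set is compact.** Indeed, the pairs $z,\tilde z$ in the image of $K\times\mathbb T$ that have the same $(p,\theta)$ form a compact set. Their convex combinations in the $q$ variable form a compact subset of $\mathcal W$, whose projection to $U$ is $\widehat K$.

For $\rho\in C_c^\infty(U,\mathbb C)$ put
$$\hat\rho(\tau,\theta)=\int e^{-i\tau\phi(y,\theta)}\rho(y)\,dy .$$

**Lemma 2.** *If $\hat\rho(\tau,\theta)=0$ for all $\tau>0$ and all $\theta$, then $\rho=0$.*

*Proof.* The function $\hat\rho$ is entire in $\tau$, so it vanishes identically. Thus the push-forward of $\rho\,dy$ by each $\phi(\cdot,\theta)$ is zero. We may therefore assume that $\rho$ is real.

In particular $\int\rho=0$, so $\rho\,dx^1\wedge dx^2=d\beta$ for a 1-form $\beta$ with compact support $K\subset U$. By Stokes' theorem,
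$$\int_{\gamma_{p,\theta}}\beta=\int_{\{\phi(\cdot,\theta)\ge p\}}\rho=0 .$$
Let $w(x,\theta)$ be the integral of $\beta$ over the part of $\gamma_{\phi(x,\theta),\theta}$ that precedes $x$. The coordinates (5) show that $w$ is smooth. It vanishes for $x\notin\widehat K$.

The form $dw-\beta$ vanishes along the level curves. Hence $dw-\beta=a\,d\phi$ for a compactly supported smooth function $a(x,\theta)$. Wedge this identity with its $\theta$-derivative:
$$(dw-\beta)\wedge dw'=a^2\,d\phi\wedge d\phi' .$$
The term $dw\wedge dw'$ has integral zero over $U$, and $\beta\wedge dw'$ has integral zero over $\mathbb T$. By (W1), $a=0$. So $\beta=dw$ and $\rho=0$. ∎

**Proposition 3.** *Let $V\Subset U'\subset U$ be open sets.*

*(i) There is a continuous linear map $Q:C^\infty(U')\to C^\infty(\mathbb R\times\mathbb T)$ with $AQh=h$ on $V$.*

*(ii) Let $\phi_j\to\phi$ in $C^\infty(U'\times\mathbb T)$, and define $A_j$ using $\phi_j$. Then there is an equicontinuous family $(Q_j)_{j\ge j_0}$ of such maps with $A_jQ_jh=h$ on $V$. Condition (W2) is not required of $\phi_j$.*

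*Proof.* Choose $\chi\in C_c^\infty(U')$ with $0\le\chi\le1$ and $\chi=1$ on $V$. For smooth $\rho$ supported in $\operatorname{supp}\chi$, set
$$(\mathcal R\rho)(p,\theta)=\int_0^\infty e^{i\tau p}\hat\rho(\tau,\theta)\,\tau\,d\tau .$$
Since $d\phi\neq0$, integration by parts gives
$$|\partial_\theta^l\hat\rho(\tau,\theta)|\le C_{l,m}(1+\tau)^{-m}\|\rho\|_{C^{l+m}}. \tag{6}$$
So $\mathcal R$ is continuous into $C^\infty(\mathbb R\times\mathbb T)$. Put $N=A\mathcal R$. Then
$$\langle N\rho,\rho\rangle_{L^2}=\int_{\mathbb T}\int_0^\infty|\hat\rho|^2\,\tau\,d\tau\,d\theta. \tag{7}$$

*Step 1: $\chi N\chi$ is pseudodifferential of order zero.* Put $\Phi(x,\tau e_\theta)=\tau\phi(x,\theta)$. The kernel of $\chi N\chi$ is the oscillatory integral
$$\chi(x)\chi(y)\int_{\mathbb R^2}e^{i(\Phi(x,\xi)-\Phi(y,\xi))}\,d\xi .$$
Insert a cutoff $\kappa(\xi)$ equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$. This changes the kernel by a smooth function.

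We have $\nabla_\xi\Phi=\phi\,e_\theta+\phi'e_\theta^\perp$. By the injectivity of (5), the phase has no critical point in $\xi$ when $x\ne y$. Integration by parts in $\xi$ shows that the kernel is smooth off the diagonal. So, up to another smooth kernel, we may insert a cutoff $\zeta(x-y)$ equal to $1$ near $x=y$ and supported in $|x-y|<\delta$.

For small $\delta$, on the remaining support,
$$\Phi(x,\xi)-\Phi(y,\xi)=(x-y)\cdot\eta,\qquad \eta=\int_0^1\nabla_x\Phi(y+t(x-y),\xi)\,dt .$$
When $x=y$, (W1) says that $\xi\mapsto\eta$ is a homogeneous diffeomorphism of $\mathbb R^2\setminus0$. By compactness, this remains true for $|x-y|\le\delta$ if $\delta$ is small. After this change of variable the kernel is
$$\int e^{i(x-y)\cdot\eta}\,\chi(x)\chi(y)\zeta(x-y)\kappa(\xi)\left|\det\frac{\partial\xi}{\partial\eta}\right|d\eta .$$
The amplitude is smooth, and homogeneous of degree zero for large $\eta$. Thus $\chi N\chi$ is pseudodifferential of order zero. Its principal symbol is $\chi^2$ times a positive function.

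*Step 2: inversion.* Place $\operatorname{supp}\chi$ inside a large square and identify opposite sides. On the resulting torus consider
$$\Lambda=\chi N\chi+(1-\chi)^2 .$$
This operator is elliptic by Step 1 and self-adjoint by (7). Suppose $\Lambda f=0$ with $f$ smooth. Then (7) gives $\widehat{\chi f}=0$ for $\tau>0$, and $(1-\chi)f=0$. By Lemma 2, $f=0$. So $\Lambda$ is invertible on every $H^s$ and on $C^\infty$. Define
$$Qh=\operatorname{Re}\,\mathcal R\big(\chi\Lambda^{-1}(\chi h)\big).$$
On $V$, where $\chi=1$, we get $AQh=\operatorname{Re}\Lambda\Lambda^{-1}(\chi h)=h$.

*Step 3: perturbation.* Estimate (6) and Step 1 use three conditions:

* $d\phi\ne0$ on $\operatorname{supp}\chi$;
* the phase has no critical point on the support of $\chi(x)\chi(y)(1-\zeta(x-y))$;
* $\xi\mapsto\eta$ is a diffeomorphism for $x,y\in\operatorname{supp}\chi$ with $|x-y|\le\delta$.

By homogeneity, these are open conditions on compact sets. So they hold for $\phi_j$, with the same cutoffs, when $j$ is large. The constants in (6) are uniform in $j$. The smooth kernels and the amplitude in Step 1 converge in all their seminorms.

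Hence the operators $\Lambda_j$ converge to $\Lambda$ in operator norm on each $H^s$. For $j\ge j_0$ they are elliptic, self-adjoint and invertible on $L^2$, and therefore invertible on every $H^s$. For each $s$, their inverses converge on $H^s$ and so are uniformly bounded. The formula of Step 2 now gives an equicontinuous family $Q_j$. ∎

**Proof of Theorem B(b).** Apply Proposition 3(i) with $U'=U$ and $V\supset D$. Compose $Q$ with a continuous linear extension operator $C^\infty(D)\to C^\infty(U)$, which exists by [Se], and restrict to $\Gamma$. ∎

## 4. Stability and local existence

Let $\pi=(\phi(x,\Theta),\Theta):SU\to\Gamma$ send a direction to its path. In the coordinates (5), the fibres of $\pi$ are intervals. A partition of unity therefore gives a smooth section $\sigma:\Gamma\to SU$.

**Lemma 4.** *Let $\phi$ be a defining function for $k$ on $U$. Let $k_j\to k$ in $C^\infty$, and let $U'\Subset U$ be open. For large $j$ there are functions $\phi_j\to\phi$ on $U'\times\mathbb T$ that satisfy (W1) and whose oriented level curves are the paths of $k_j$. Given a section $\sigma$, we can arrange that the corresponding maps $\pi_j$ satisfy $\pi_j(\sigma(z))=z$ whenever $\sigma(z)\in SU'$.*

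*Proof.* Let $X$ and $X_j$ be the vector fields on $SU$ that generate the paths. The map $E(z,t)=\exp(tX)\sigma(z)$ is a diffeomorphism from its open domain $\mathcal D\subset\Gamma\times\mathbb R$ onto $SU$. Choose an open $\mathcal D'\Subset\mathcal D$ with $E(\mathcal D')\supset S\overline{U'}$.

For large $j$, the maps $E_j(z,t)=\exp(tX_j)\sigma(z)$ are defined near $\overline{\mathcal D'}$ and converge to $E$ there. So $E_j|_{\mathcal D'}$ is an embedding whose image contains a fixed neighbourhood of $S\overline{U'}$, and $E_j^{-1}\to E^{-1}$ on that neighbourhood.

Let $\pi_j=(P_j,\Theta_j)$ be the $\Gamma$-component of $E_j^{-1}$. It is constant along the orbits of $X_j$, converges to $\pi$, and satisfies $\pi_j(\sigma(z))=z$. For large $j$, the map $\Theta_j$ is a diffeomorphism on each circle $S_xU'$. Define $\phi_j$ by
$$\phi_j(x,\Theta_j(x,v))=P_j(x,v).$$
Then $\phi_j\to\phi$ uniformly with all derivatives, so (W1) holds for large $j$. Along a path of $k_j$, both $\Theta_j$ and $P_j$ are constant. This gives the equality in (2). The inequality in (2) holds by convergence. ∎

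**Proof of Theorem C(a).** Write $F=L_G+df$ by Theorem B(a). Choose $V\Subset U'\Subset U$. Multiply $G$ by a cutoff equal to $1$ near $\Gamma_{\overline{U'}}$, so that it is defined on $\mathbb R\times\mathbb T$. Take $\phi_j$ from Lemma 4 and $Q_j$ from Proposition 3.

We have $A_jG\to AG=0$ in $C^\infty(U')$. By equicontinuity,
$$G_j=G-Q_jA_jG\longrightarrow G,$$
and $A_jG_j=0$ on $V$. Form $F_j=L_{G_j}+df$ using $\phi_j$. By Lemma 1 it is compatible with $k_j$ on $V$. By (3), $F_j\to F$ in $C^\infty$ over $U'$. So $F_j$ is a Finsler metric on $V$ for large $j$. ∎

**Proof of Theorem A.** Take a chart with $x_0=0$, and let $\mathbb D_r$ be the open disc of radius $r$ about $0$. Let $\varepsilon_j\to0^+$. Dilation by $1/\varepsilon_j$ turns the path geometry into
$$k_j(x,\alpha)=\varepsilon_jk(\varepsilon_jx,\alpha),$$
and $k_j\to0$ on $\mathbb D_3\times\mathbb T$. Apply Lemma 4 and Proposition 3 with
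$$\phi=\phi_0,\quad U=\mathbb D_3,\quad U'=\mathbb D_2,\quad V=\mathbb D_1,\quad \sigma(p,\theta)=(pe_\theta^\perp,e_\theta).$$
The identity $\pi_j\circ\sigma=\mathrm{id}$ gives $\phi_j(pe_\theta^\perp,\theta)=p$ and $\Theta_j(0,e_\theta)=\theta$. Hence
$$\phi_j(0,\theta)=0,\qquad d\phi_j(0,\theta)=e_\theta^\perp. \tag{8}$$

For large $j$, the map $x\mapsto(\phi_j,\phi_j')$ is $C^2$-close to a rotation, uniformly in $\theta$. It therefore maps $\mathbb D_1$ diffeomorphically onto a convex set, and (W2) holds on $\mathbb D_1$. This proves the earlier claim that small discs are simple.

Let $Z$ be the Banach space of continuous functions $f$ on $\mathbb T$ with $\int f(\theta)e_\theta\,d\theta=0$. For $f\in Z$, consider the smooth function
$$h_{j,f}(x)=A_j\big(pf(\theta)\big)(x)=\int_{\mathbb T}(\phi_j-\phi_0)(x,\theta)f(\theta)\,d\theta .$$
Each of its seminorms is at most $o(1)\|f\|_\infty$ as $j\to\infty$. By equicontinuity, the same holds for $Q_jh_{j,f}$. Define
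$$(T_jf)(\theta)=\partial_p(Q_jh_{j,f})(0,\theta).$$
This function is smooth. By (8),
$$\int_{\mathbb T}(T_jf)\,e_\theta^\perp\,d\theta=d(A_jQ_jh_{j,f})(0)=dh_{j,f}(0)=0 .$$
So $T_j$ maps $Z$ to itself, and $\|T_j\|\to0$.

Let $\ell_0(\theta)=F_0(e_\theta)$ and $f_0=\ell_0+\ell_0''$. Then $f_0$ is a smooth positive element of $Z$. For large $j$, set $f_j=(I-T_j)^{-1}f_0$. The function $f_j=f_0+T_jf_j$ is smooth, and $f_j\to f_0$ uniformly. Put
$$G_j(p,\theta)=pf_j(\theta)-(Q_jh_{j,f_j})(p,\theta).$$
Then $A_jG_j=0$ on $\mathbb D_1$ and $\partial_pG_j(0,\theta)=f_0(\theta)$. Also $\partial_pG_j\to f_0>0$ uniformly on compact sets.

Fix a large $j$. By Lemma 1, $L_{G_j}$ is a Finsler metric on $\mathbb D_1$ compatible with $k_j$. By (4) and (8), its Hessian in $v$ at $(0,e_\theta)$ is $f_0\,e_\theta^\perp\otimes e_\theta^\perp$. This is also the Hessian of $F_0$. Hence $\nu=F_0-L_{G_j}(0,\cdot)$ is linear. The Lagrangian
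$$F(x,v)=L_{G_j}(x/\varepsilon_j,v)+\nu(v)$$
is strongly convex and compatible with $k$. It equals $F_0$ at $x=0$, so it is positive near $0$. ∎

## 5. Global metrizability

**Proof of Theorem C(b).** Suppose that an open $V\Subset U$ carries no compatible Finsler metric. In $C^\infty(\mathbb R\times\mathbb T)$, consider the nonempty open convex cone and the subspace
$$\mathcal C=\{G:G_p>0\text{ on }\Gamma_{\overline V}\},\qquad \mathcal N=\{G:AG=0\text{ on }V\}.$$
They are disjoint by Lemma 1(iii). The Hahn–Banach theorem gives a continuous linear functional $\mu$ that vanishes on $\mathcal N$ and is positive on $\mathcal C$.

Take $Q$ from Proposition 3 with $U'=U$. Then $\rho=\mu\circ Q$ is a compactly supported distribution on $U$. For every $G$ we have $G-QAG\in\mathcal N$, so $\mu(G)=\langle\rho,AG\rangle$. In particular $\rho\ne0$. If $G_p\ge0$, then $G+\varepsilon p\in\mathcal C$ for all $\varepsilon>0$, so $\langle\rho,AG\rangle\ge0$. Thus $\rho$ is one-sided.

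Conversely, suppose that every open $V\Subset U$ carries a compatible Finsler metric, and let $\rho$ be one-sided. Taking $G=\pm1$ gives $\langle\rho,1\rangle=0$. Choose open sets
$$\operatorname{supp}\rho\subset V_1\Subset V_0\Subset V\Subset U,$$
with $V_1$ connected and with $V\supset\widehat K$ for $K=\overline{V_0}$.

Take a compatible Finsler metric on $V$, and let $\lambda$ and $g>0$ be as in Lemma 1. The function $g$ is constant along path segments in $V$. By the choice of $V$, its restriction to $V_0\times\mathbb T$ descends to a smooth positive function on $\Gamma_{V_0}$. Extend this function from a neighbourhood of $\Gamma_{\overline{V_1}}$ to a smooth positive function on $\mathbb R\times\mathbb T$. Let $G$ be a primitive of the extension in $p$. On $V_1$,
$$d(AG)=\int_{\mathbb T}g\,d\phi\,d\theta=\int_{\mathbb T}\lambda'\,d\theta=0 .$$
So $AG$ is constant on $V_1$, and $\langle\rho,AG\rangle=0$.

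If $H$ has compact support, then $(G\pm\varepsilon H)_p>0$ for small $\varepsilon$. Therefore $\langle\rho,AH\rangle=0$. The same holds for every smooth $H$, since only its values near the compact set $\Gamma_{\operatorname{supp}\rho}$ matter. By Proposition 3, every smooth function on $U$ agrees on $V_1$ with some $AH$. Hence $\rho=0$. ∎

**Proof of Theorem D(a).** Choose $\psi\in C_c^\infty(\mathbb R^2)$ with
$$|\nabla\psi|<1,\qquad \psi(\pm1,0)=1,\qquad \psi(0,\pm1)=0 .$$
For example, truncate $1.05-0.8\operatorname{dist}(x,\{(\pm1,0)\})$ to the range $[0,1]$ and mollify. Put
$$\phi(x,\theta)=x\cdot e_\theta^\perp+\psi(x).$$
Then $d\phi\wedge d\phi'=(1+\nabla\psi\cdot e_\theta^\perp)\,dx^1\wedge dx^2>0$, and $d\phi$ winds once around the origin. Each level set is a graph over the line $\mathbb Re_\theta$. So $\phi$ is a defining function. Each path agrees with a line outside $\operatorname{supp}\psi$.

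A path with parameter $\theta$ runs from $x$ to $y\neq x$ exactly when
$$(y-x)\cdot e_\theta^\perp=\psi(x)-\psi(y),\qquad (y-x)\cdot e_\theta>0 .$$
There is exactly one such $\theta$, because $|\psi(x)-\psi(y)|<|x-y|$.

Now let
$$\rho=\delta_{(1,0)}+\delta_{(-1,0)}-\delta_{(0,1)}-\delta_{(0,-1)}.$$
The values of $\phi$ are $1\pm|\sin\theta|$ at the first two points and $\pm|\cos\theta|$ at the last two. Since
$$1+|\sin\theta|\ge|\cos\theta|,\qquad 1-|\sin\theta|\ge-|\cos\theta|,$$
the distribution $\rho$ is one-sided. By Theorem C(b), some bounded open set carries no compatible Finsler metric. Neither does any disc containing it. ∎

**Proof of Theorem D(b).** Let $\psi(x)=x_1^2-x_2^2$ on the unit sphere, and let $\varepsilon>0$ be small. For $y\in S^2$, let $\gamma_y$ be the oriented boundary of $\{x\in S^2:x\cdot y>\varepsilon\psi(x)\}$. Put
$$Y=\{(x,y)\in S^2\times S^2:x\cdot y=\varepsilon\psi(x)\}.$$
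For $\varepsilon=0$, the projection $Y\to S^2$, $(x,y)\mapsto y$, is a circle bundle. Moreover, sending $(x,y)$ to the direction of $\gamma_y$ at $x$ is a diffeomorphism $Y\to S(S^2)$. Both properties persist for small $\varepsilon$. So the $\gamma_y$ are simple closed curves forming a path geometry, which tends to the great circles as $\varepsilon\to0$.

Suppose $F$ is a compatible Finsler metric. Consider its Hilbert form $\lambda=F_v\,dx$ on $Y$, and write $\mathbf d$ for the full exterior derivative. The kernel of $\mathbf d\lambda$ is exactly the tangent line of the lifted geodesics. So $\mathbf d\lambda$ descends to an area form $\omega$ on the $y$-sphere. Orient that sphere by $\omega$.

Let $D_x=\{y:x\cdot y>\varepsilon\psi(x)\}$. As $x$ moves along an arc, the change in $\int_{D_x}\omega$ is, up to sign, the integral of $\mathbf d\lambda$ over the cylinder in $Y$ above the arc. This integral is zero by Stokes' theorem, since $\lambda$ vanishes on each circle $x=\mathrm{const}$. So all the caps $D_x$ have the same $\omega$-area.

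If $\psi(x)>0$, the caps $D_x$ and $D_{-x}$ are disjoint and miss a band. The common area is then less than half the total. If $\psi(x)<0$, they cover the sphere and overlap in a band. The common area is then more than half the total. Both signs occur, which is a contradiction. ∎

## 6. Proof of Theorem E

The "if" direction is a direct check of the Euler–Lagrange equations. For the converse, put
$$h=L_{vv},\qquad m_{ij}=L_{v^ix^j}-L_{v^jx^i}.$$
For a unit vector $v$, put
$$P=I-vv^T,\qquad b=Bv,\qquad C=PBP .$$
The matrix $h$ is symmetric and satisfies $h=PhP$. The matrices $m$ and $C$ are skew-symmetric.

### Step 1: a commutation relation

We claim that at every point $(x,v)\in\Omega\times S^{n-1}$,
$$\left[h,\ b_sb_s^T-\tfrac14C^2\right]=0\quad\text{for all small }s,\qquad\text{where }b_s=e^{sC}b. \tag{9}$$

On $\Omega\times S^{n-1}$, the exterior derivative of $L_v\,dx$ is the 2-form
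$$\big((y_1,w_1),(y_2,w_2)\big)\mapsto\langle hw_1,y_2\rangle-\langle hw_2,y_1\rangle+\langle my_1,y_2\rangle .$$
The Euler–Lagrange equation reads $mv=-hb$. It says that the vector field $(v,Bv)$ lies in the kernel of this closed form. So its flow preserves the form.

The linearized flow is $\dot y=w$, $\dot w=Bw$, with $w\perp v$. Differentiating the form along it gives
$$\dot m=0,\qquad(\dot h+hB+m)w=0\quad\text{for }w\perp v. \tag{10}$$

Follow one trajectory for a short time, and let $v,P,b,C$ denote their values at $t=0$. Set $H=e^{-tB}h(t)e^{tB}$ and $M=e^{-tB}me^{tB}$. Then $H=PHP$ and $Mv=-Hb$, and (10) gives
$$\dot M=[M,B],\qquad \dot H=-PMP-CH .$$
The skew and symmetric parts of the last equation are
$$PMP=-\tfrac12(HC+CH),\qquad \dot H=\tfrac12[H,C]. \tag{11}$$
Together they give $P\dot MP=-\frac14[H,C^2]$. On the other hand, inserting $I=P+vv^T$ gives
$$P[M,B]P=[PMP,C]+[H,bb^T]=-\tfrac12[H,C^2]+[H,bb^T].$$
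Thus $[H,bb^T-\frac14C^2]=0$. By (11), $H(t)=e^{-tC/2}h(0)e^{tC/2}$, and (9) follows.

### Step 2: the form of $L$ on each tangent space

Fix $x$ and put $f=L(x,\cdot)$. We show that $f$ is a multiple of $|v|$ plus a linear function. Let $E_1,\dots,E_r$ be the eigenspaces of $B^2$.

**Case $r\ge2$.** Call $v$ *generic* if all its components $v_i\in E_i$ are nonzero. For a generic unit vector, $z:=Cb=PB^2v$ is nonzero and orthogonal to $b\neq0$. Differentiating (9) once and twice at $s=0$ shows that $h$ commutes with
$$zb^T+bz^T\qquad\text{and}\qquad (Cz)b^T+2zz^T+b(Cz)^T .$$
So $h$ preserves $\operatorname{span}(b,z)$, the image of the first matrix. Being symmetric, $h$ commutes with the compressions of both matrices to this plane. In the basis $b/|b|,\ z/|z|$, these compressions are
$$|b||z|\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad 2|z|^2\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$
Hence $h$ is a scalar $\mu$ on this plane. In particular $h$ commutes with $bb^T$. By (9) it then commutes with $C^2$ and with each $b_sb_s^T$. So $b_s$ is an eigenvector of $h$. It is not orthogonal to $b$ for small $s$, so its eigenvalue is $\mu$. Therefore $hC^jb=\mu C^jb$ for all $j\ge0$.

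The span of $v$ and the vectors $C^jb$ is $B$-invariant. It thus contains
$$W(v):=\operatorname{span}\{B^jv:j\ge0\}=\bigoplus_i\operatorname{span}(v_i,Bv_i).$$
Consequently $hw=\mu w$ for all $w\in W(v)\cap v^\perp$.

Fix $W=W(v)$. Its dimension is at least three, because $B\ne0$ and $r\ge2$. Generic vectors $\tilde v$ are dense in $W$, and each satisfies $W(\tilde v)=W$. So on the unit sphere of $W$ we have an identity of $\mathbb R^n$-valued 1-forms
$$d(\nabla f)=\mu\,dv,$$
where $\mu$ is a smooth function. Differentiating gives $d\mu\wedge dv=0$. The sphere has dimension at least two, so $\mu$ is constant. Thus $\nabla f(v)=\mu_Wv+a_W$ on this sphere, with constants $\mu_W\in\mathbb R$ and $a_W\in\mathbb R^n$.

If two such subspaces share a line, evaluation at its two unit vectors shows that their constants agree. For any generic $v$ and $\tilde v$, the subspace $W(v_1+\tilde v_2+\dots+\tilde v_r)$ shares a line with each of $W(v)$ and $W(\tilde v)$. So the constants do not depend on $W$. By density and Euler's identity, $f=\mu|v|+\langle a,v\rangle$.

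**Case $r=1$.** Now $B=\kappa J$ with $\kappa>0$ and $J^2=-I$, and $n\ge4$ is even. The matrix $bb^T-\frac14C^2$ has eigenvalue $\kappa^2$ on $Jv$, eigenvalue $0$ on $v$, and eigenvalue $\kappa^2/4$ on their orthogonal complement. By (9),
$$h(v)Jv=\mu(v)Jv$$
for a smooth function $\mu$ on $\mathbb R^n\setminus0$, homogeneous of degree $-1$. Differentiate in $v$ and subtract the transpose. The third derivatives of $f$ cancel, leaving
$$hJ+Jh=2\mu J+(Jv)(\nabla\mu)^T-(\nabla\mu)(Jv)^T. \tag{12}$$
The left side commutes with $J$. Hence so does $(Jv)(\nabla\mu)^T-(\nabla\mu)(Jv)^T$. If $\nabla\mu$ is not parallel to $Jv$, the image of this matrix is $\operatorname{span}(Jv,\nabla\mu)$, which must therefore be $J$-invariant. In all cases $\nabla\mu\in\operatorname{span}(v,Jv)$.

So on $S^{n-1}$, the differential of $\mu$ annihilates the contact distribution $\{v,Jv\}^\perp$. This distribution is bracket generating since $n\ge4$. Hence $\mu$ is a constant $\mu_0$ on the sphere.

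Apply the derivation of (12) to $\tilde f=f-\mu_0|v|$, whose Hessian $\tilde h$ annihilates $Jv$. It gives $\tilde hJ+J\tilde h=0$, so $\operatorname{tr}\tilde h=0$. Thus $\tilde f$ is harmonic on $\mathbb R^n\setminus0$ and homogeneous of degree one. Its singularity at $0$ is removable, so it is linear.

### Step 3: conclusion

We now know that $L=\mu(x)|v|+\langle a(x),v\rangle$, where $\mu$ and $a$ are smooth. For unit $v$, the Euler–Lagrange equation becomes
$$\mu Bv+(Da-Da^T)v-P\nabla\mu=0 .$$
Its even part in $v$ gives $P\nabla\mu=0$ for every $v$. So $\mu$ is a constant $c$. Its odd part gives $Da-Da^T=-cB$, which says that $\nu=\langle a+\frac c2Bx,dx\rangle$ is closed. ∎
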